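\documentclass[10pt]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Exact solution and stability of holographic dark energy with matter in the DGP braneworld with GO cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study holographic dark energy (HDE) with the Granda-Oliveros cutoff, $L=(\alpha H^2+\beta\dot H)^{-1/2}$, on a flat DGP brane which also carries pressureless matter. The known analytic forms of $H(z)$, $w_D(z)$ and $q(z)$ in this model neglect the matter. Keeping it, we solve the Friedmann equation for every history which begins with a matter era, expands forever and accelerates, on both branches and for all $\alpha$ and $\beta\neq0$. The solution is given by a series of positive terms which converges at every redshift, and $q$ changes sign exactly once. Then, we find all accelerating histories in which the HDE has positive density and squared sound speed $v_s^2\geq0$ at all times. A history with $0\leq v_s^2\leq1$ exists if and only if the brane is on the normal branch, $\alpha>1$ and $3\beta\leq\alpha<1+3\beta$. It is unique, and its Hubble parameter is a convergent continued fraction in $(1+z)^3$. The only other stable histories lie on the self-accelerating branch, are superluminal at early times and have no matter era. Every stable history obeys the sharp bound $\Omega_m<1/2$. This is in contrast to the matter-free model, whose stable range on the normal branch is lost completely when any amount of matter is added.
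\end{abstract}

\maketitle

\section{Introduction}
Observations of type Ia supernovae show that the cosmic expansion is speeding up \cite{Riess}, and recent baryon acoustic oscillation data have renewed the interest in a dark energy (DE) which evolves with time \cite{DESI}. Holographic dark energy (HDE) is one such candidate. It rests on the bound of Cohen, Kaplan and Nelson \cite{Cohen}, and ties the DE density to an infrared (IR) length $L$ through $\rho_D\propto M_{\rm pl}^2L^{-2}$ \cite{Li}. Among the local choices for $L$ are the Ricci scale \cite{Gao} and its extension by Granda and Oliveros (GO) \cite{GO}, for which
\begin{equation}\label{GO}
\rho_D=3M_{\rm pl}^2(\alpha H^2+\beta\dot H).
\end{equation}
In standard cosmology this choice makes the Friedmann equation linear in $H^2$, so that matter is easily included.

The situation is different in the braneworld of Dvali, Gabadadze and Porrati (DGP) \cite{DGP}, where the bulk adds a term linear in $H$ to the Friedmann equation \cite{Def}. The sign of this term distinguishes the self-accelerating branch, which contains a ghost \cite{Koyama}, from the normal branch, which needs DE in order to accelerate. Ghaffari, Dehghani and Sheykhi \cite{GDS} studied the density (\ref{GO}) on both branches with the matter neglected. They obtained the equation of state parameter $w_D$ and the deceleration parameter $q$ as functions of the redshift $z$, and reported a positive squared sound speed $v_s^2$ for suitable parameters with $\alpha>1$, $\beta>0$ and with $\alpha<1$, $\beta<0$. The same approximation underlies their statefinder analysis \cite{GSD}. Aguilera et al. \cite{Aguilera} also found the matter-free solution on the normal branch, and integrated the equation with matter numerically in order to fit supernova data. For the Ricci cutoff, Belkacemi et al. \cite{Belk} determined the late-time asymptotics, where matter is negligible, and treated the rest of the history numerically. With matter the Friedmann equation is an Abel equation of the second kind, for which closed forms are tabulated only at isolated values of the parameters \cite{PZ}. To our knowledge, neither a solution valid over the whole history for general $\alpha$ and $\beta$, nor a stability criterion with matter, has been given.

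In the present work we supply both. First, we show that every accelerating history with a matter era is described by one of two series, Eqs. (\ref{sol1}) and (\ref{sol2}) below. Their coefficients follow from explicit recursions and are all positive, and this allows us to prove convergence at all redshifts without any small parameter. Next, we relate the model to scalar fields, for one of which $v_s^2$ is the actual propagation speed. Finally, we classify the stable accelerating histories completely. Matter turns out to be a singular perturbation of the stability problem: on the normal branch the matter-free solution is stable only for $\alpha\geq1+3\beta$, while with matter one needs $3\beta\leq\alpha<1+3\beta$ and one particular value of the integration constant. A comparable selection of a single stable configuration was found for Ricci DE in Einstein gravity, from the growth of perturbations, by del Campo et al. \cite{Campo}. The mathematical tools which we use, Pringsheim's theorem and the theory of Stieltjes functions, are classical.

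\section{HDE in DGP braneworld with matter}
We take a spatially flat Friedmann-Robertson-Walker brane and set $M_{\rm pl}^2=1$. The Friedmann equation reads \cite{Def}
\begin{equation}\label{Fried}
H^2-\frac{\epsilon}{r_c}H=\frac{\rho_m+\rho_D}{3},
\end{equation}
where $r_c$ is the crossover length, $\epsilon=+1$ on the self-accelerating branch and $\epsilon=-1$ on the normal branch. The two components are separately conserved, so that $\rho_m=\rho_{m0}(1+z)^3$. Throughout, $\rho_{m0}>0$, $\beta\neq0$ and $r_c$ is finite. We define
\begin{equation}
\sigma=\frac{\alpha-1}{3\beta},\qquad \lambda=-\frac{\epsilon}{3\beta r_c},\qquad m=\frac{\rho_m}{9\beta},\qquad H_*=\frac{\lambda}{\sigma}=\frac{\epsilon}{(1-\alpha)r_c},
\end{equation}
the last one for $\alpha\neq1$. Since $\dot m=-3Hm$, Eqs. (\ref{GO}) and (\ref{Fried}) give
\begin{equation}\label{Abel}
m\frac{dH}{dm}=\sigma H-\lambda+\frac{m}{H}.
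\end{equation}
Without the last term the solution is $H=H_*+C(1+z)^{3\sigma}$, and Ref. \cite{GDS} corresponds to $C=H_*$.

It is convenient to introduce
\begin{equation}
\xi=\frac{\lambda}{H},\qquad \mu=\frac{m}{H^2}=\frac{\Omega_m}{3\beta},\qquad u=\frac{m}{H}\frac{dH}{dm}=\sigma-\xi+\mu,
\end{equation}
where $\Omega_m=\rho_m/(3H^2)$. With $N=\ln a$ they obey
\begin{equation}\label{sys}
\frac{d\xi}{dN}=3u\xi,\qquad \frac{d\mu}{dN}=-3\mu(1-2u),\qquad \frac{du}{dN}=-3u\xi-3\mu(1-2u).
\end{equation}
Using $\rho_D=3H^2(\alpha-3\beta u)$ and the conservation of the HDE, we find
\begin{equation}\label{qw}
q=3u-1,\qquad w_D=-1+2u-\frac{3\beta\,[u\xi+\mu(1-2u)]}{\alpha-3\beta u}.
\end{equation}
Thus $q$ and $w_D$ are rational functions of $H$ and $z$, and it is enough to find the relation between these two.

By a \emph{history} we mean a solution with $0<H<\infty$ for all $0<a<\infty$. It is \emph{accelerating} if $q<0$ at some time, and it has a \emph{matter era} if $\Omega_m$ tends to a finite positive limit as $a\to0$. In a matter era $\xi\to0$ and $u$ has a limit. This limit must be $1/2$, because otherwise $\ln|\mu|$ would diverge by (\ref{sys}). Hence
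\begin{equation}\label{era}
q\to\frac12,\qquad \Omega_m\to3\beta\Big(\frac12-\sigma\Big)=1-\alpha+\frac{3\beta}{2}\qquad(a\to0).
\end{equation}
A matter era therefore requires either $\beta>0$ and $\sigma<1/2$, or $\beta<0$ and $\sigma>1/2$. Let us take the two cases in turn.

\subsection{The case $\beta>0$}
Here $m>0$. Fix an epoch of a history, with values $m$ and $H$, and label the later epochs by $\tau m$ with $0<\tau\leq1$. Writing $H(\tau m)=\tau^\sigma h(\tau)$, Eq. (\ref{Abel}) becomes
\begin{equation}\label{heq}
\frac{dh}{d\tau}=-\lambda\tau^{-\sigma-1}+g,\qquad g=\frac{m\tau^{-2\sigma}}{h}>0,\qquad h(1)=H.
\end{equation}
Therefore $h=W-\delta$, where
\begin{equation}\label{W}
W(\tau)=H+\lambda\int_\tau^1s^{-\sigma-1}ds,\qquad \delta(\tau)=\int_\tau^1g(s)\,ds,
\end{equation}
and $0\leq\delta<W$ because $h>0$.

We first show that, in an accelerating history with a matter era, $H$ stays away from zero at late times and $q$ changes sign once. At $u=0$ we have $du/dN=-3\mu<0$. So once $u$ reaches zero it remains negative and $H$ grows, and only the period with $u>0$ needs attention.

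For $\epsilon=-1$ we have $\xi>0$, and $du/dN<0$ whenever $0\leq u\leq1/2$. Hence $u$ passes $1/3$ only once. From then on $\mu$ decreases, so $\xi=\sigma+\mu-u$ is bounded while $u\geq0$, and $H$ is bounded below.

For $\epsilon=+1$ we have $\lambda<0$. The positivity of $W$ for all $\tau$ then forces $\sigma<0$ and $H\geq H_*>0$ at every epoch. At $u=1/3$, Eq. (\ref{sys}) gives $du/dN=\sigma-1/3-2\xi$, and this expression strictly increases with time while $u>0$. If it were non-negative at a moment with $u=1/3$, then $u$ would exceed $1/3$ ever after and $H$ would tend to zero. Hence every passage through $u=1/3$ is downward, and there is only one.

We now solve Eq. (\ref{heq}) for any history with $\sigma<1$ in which $H$ stays away from zero at late times. The definition of $g$ can be written as
\begin{equation}\label{quad}
Wg=m\tau^{-2\sigma}+g\,\delta .
\end{equation}
Matching powers of $m$ at fixed $H$ leads to the recursion
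\begin{equation}\label{rec1}
g_1=\frac{\tau^{-2\sigma}}{W},\qquad g_n=\frac1W\sum_{j=1}^{n-1}g_j\,\delta_{n-j},\qquad \delta_n(\tau)=\int_\tau^1g_n(s)\,ds,\qquad c_n(H)=\delta_n(0).
\end{equation}
All these functions are non-negative and decrease with $H$. To prove convergence, let $G_n=\sum_{j\leq n}m^jg_j$ and $\Delta_n=\int_\tau^1G_n\,ds$. Clearly $G_1\leq g$. If $G_n\leq g$, then $\Delta_n\leq\delta$ and
\begin{equation}
WG_{n+1}\leq m\tau^{-2\sigma}+G_n\Delta_n\leq m\tau^{-2\sigma}+g\,\delta=Wg .
\end{equation}
So $G_n$ and $\Delta_n$ increase to limits $G\leq g$ and $\Delta\leq\delta<W$. Multiplying the two non-negative series shows that these limits satisfy (\ref{quad}). Thus $W-\Delta$ is a positive solution of the initial value problem (\ref{heq}), and by uniqueness $\Delta=\delta$. Letting $\tau\to0$, monotone convergence gives
\begin{equation}\label{sum}
\sum_{n=1}^\infty c_n(H)\,m^n=m\int_0^1\frac{\tau^{-\sigma}d\tau}{H(\tau m)}=m^\sigma\int_0^m\frac{\tilde m^{-\sigma}d\tilde m}{H(\tilde m)}<\infty .
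\end{equation}
Let $\Phi$ be $H$ minus this sum. Differentiating the last expression and using (\ref{Abel}), we get $m\,d\Phi/dm=\sigma\Phi-\lambda$, which is the matter-free equation. We arrive at
\begin{equation}\label{sol1}
H-\sum_{n=1}^\infty c_n(H)\left[\frac{\rho_{m0}(1+z)^3}{9\beta}\right]^n=
\begin{cases}H_*+C(1+z)^{3\sigma},&\alpha\neq1,\\[2pt] C-3\lambda\ln(1+z),&\alpha=1,\end{cases}
\end{equation}
for all $z>-1$. The constant $C$ is fixed by the present value of $H$. The left side strictly increases with $H$, so $H(z)$ is the unique root of this equation. For $0<\sigma<1$ the first coefficient is
\begin{equation}
c_1(H)=\int_0^1\frac{\tau^{-\sigma}d\tau}{H_*+(H-H_*)\tau^\sigma}=\frac{1}{(1-\sigma)H_*}\;{}_2F_1\Big(1,\frac1\sigma-1;\frac1\sigma;1-\frac{H}{H_*}\Big).
\end{equation}

Equation (\ref{sol1}) maps the model with matter exactly onto the model without matter, and reduces to the solution of Refs. \cite{GDS,Aguilera} for $\rho_{m0}=0$. Radiation can be added at no cost. One replaces $m\tau^{-2\sigma}$ by $[m+\rho_r\tau^{1/3}/(9\beta)]\tau^{-2\sigma}$ in (\ref{quad}), and the same argument applies to any history with $\sigma<1$ in which $H$ stays away from zero. The $n$th term is then a homogeneous polynomial of degree $n$ in $\rho_m$ and $\rho_r$.

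\subsection{The case $\beta<0$}
Now $\mu<0$ and $\sigma>1/2$. For $\epsilon=-1$ we also have $\xi<0$, so $du/dN=-(\xi+\mu)>0$ at $u=1/3$. A history which starts from $u=1/2$ can then never accelerate. We therefore take $\epsilon=+1$, for which $\lambda>0$.

For given $\rho_{m0}$ there is at most one history with a matter era. Indeed, if there were two, Eq. (\ref{Abel}) would give for $Z=H_1^2-H_2^2$
\begin{equation}
\frac{d\ln|Z|}{d\ln|m|}=2\sigma-\frac{2\lambda}{H_1+H_2}\to2\sigma>1\qquad(a\to0),
\end{equation}
whereas $Z/m\to0$ by (\ref{era}).

To construct this history we put $u=1/2-f(\xi)$. Equation (\ref{sys}) becomes
\begin{equation}\label{feq}
(1-2f)\,\xi\frac{df}{d\xi}+(4\sigma-2)f=\xi+2\xi f-4f^2 .
\end{equation}
Substituting $f=\sum_{n\geq1}f_n\xi^n$, we obtain
\begin{equation}\label{rec2}
f_1=\frac{1}{4\sigma-1},\qquad (n+4\sigma-2)f_n=2f_{n-1}+(n-4)\sum_{j=1}^{n-1}f_jf_{n-j}\quad(n\geq2).
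\end{equation}
Negative terms occur only for $n=2$ and $n=3$, where
\begin{equation}
f_2=\frac{f_1(1-f_1)}{2\sigma},\qquad f_3=\frac{2f_2(1-f_1)}{4\sigma+1}.
\end{equation}
Since $\sigma>1/2$ means $0<f_1<1$, every $f_n$ is positive. Moreover $f_n\leq f_{n-1}+\sum_jf_jf_{n-j}$, so the series is majorized by the solution of $F=\xi+\xi F+F^2$ which vanishes at $\xi=0$. It therefore converges for small $\xi$. There, $H=\lambda/\xi$ and $m=\mu H^2$ define a solution of (\ref{Abel}) with a matter era.

Let us follow this solution forward in time. The sign of $\mu$ is preserved, and $u$ remains positive because $du/dN=-3\mu>0$ at $u=0$. Hence $\xi$ increases and $\xi+u<\sigma$, so the solution exists for all $N$ and $\xi$ has a limit $\xi_\infty>0$. Then $H$ has a positive limit, $\mu\to0$ and $u\to\sigma-\xi_\infty$. This last limit vanishes, since $\int^\infty u\,dN$ is finite. Thus $\xi$ runs through the whole interval $(0,\sigma)$. Equation (\ref{feq}) is regular there, because $\xi(1-2f)=2\xi u>0$, and so $f$ is analytic along this interval.

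Pringsheim's theorem states that a power series with non-negative coefficients and finite radius of convergence $R$ is singular at the point $R$ \cite{FS}. It follows that $R\geq\sigma$. The entire history is therefore given, for $H_*<H<\infty$, by
\begin{equation}\label{sol2}
q=\frac12-3\sum_{n=1}^\infty f_n\Big(\frac\lambda H\Big)^n,\qquad
(1+z)^3=\frac{9|\beta|H^2}{\rho_{m0}}\left[\sigma-\frac12-\frac\lambda H+\sum_{n=1}^\infty f_n\Big(\frac\lambda H\Big)^n\right].
\end{equation}
Letting $H\to H_*$ gives $\sum_nf_n\sigma^n=1/2$. The convergence is thus uniform, and the remainder after $n$ terms is less than $\frac12(H_*/H)^{n+1}$. We also see that $q$ decreases monotonically from $1/2$ to $-1$.

Collecting the two cases, we have proved the following. \emph{Every accelerating history with a matter era is given at all redshifts by (\ref{sol1}) if $\beta>0$ and by (\ref{sol2}) if $\beta<0$, and it passes from deceleration to acceleration exactly once.}

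\section{Correspondence with scalar field models}\label{SF}
Along a history we may regard $\rho_D$ as a function of $\rho_m\in(0,\infty)$. Energy conservation then gives
\begin{equation}\label{vs}
p_D=\rho_m\frac{d\rho_D}{d\rho_m}-\rho_D,\qquad v_s^2=\frac{\dot p_D}{\dot\rho_D}=\rho_m\,\frac{d^2\rho_D/d\rho_m^2}{d\rho_D/d\rho_m}.
\end{equation}
If $d\rho_D/d\rho_m>0$, the quintessence reconstruction of Ref. \cite{GDS} carries over, with
\begin{equation}
\dot\phi^2=\rho_m\frac{d\rho_D}{d\rho_m},\qquad V=\rho_D-\frac{\rho_m}{2}\frac{d\rho_D}{d\rho_m}.
\end{equation}
The perturbations of such a field travel at the speed of light, whatever the value of $v_s^2$.

The quantity $v_s^2$ has a direct meaning for a purely kinetic field, with Lagrangian $P(X)$ and $X=-\frac12\partial_\mu\phi\,\partial^\mu\phi$. This field is known to be equivalent to an irrotational barotropic fluid \cite{kess}. Suppose that the first and second derivatives of $\rho_D$ are positive, and set
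\begin{equation}\label{PX}
\sqrt{2X}=\frac{d\rho_D}{d\rho_m},\qquad P=\rho_m\frac{d\rho_D}{d\rho_m}-\rho_D .
\end{equation}
This Legendre transformation defines $P$ as a function of $X$, with $\sqrt{2X}\,P_X=\rho_m>0$. Hence the field equation $a^3\dot\phi P_X={\rm const}$ holds, the energy density $2XP_X-P$ equals $\rho_D$, and the field is not a ghost. Its squared propagation speed, $P_X/(P_X+2XP_{XX})$, is exactly $v_s^2$. As we shall see, both reconstructions exist for every stable accelerating history.

\section{Stability of the model}
We use the criterion of Refs. \cite{Myung,GDS}. A history will be called \emph{stable} if at all times $v_s^2$ is defined ($\dot\rho_D\neq0$) and non-negative, and $\rho_D>0$. The last condition says that the cutoff $L$ is real. For the matter-free solution of Ref. \cite{GDS} with $\alpha>0$ and $\sigma>0$, $v_s^2$ decreases from $2\sigma-1$ in the past to $\sigma-1$ in the future, so that solution is stable precisely for $\sigma\geq1$. We now find all stable accelerating histories with $\rho_{m0}>0$. No matter era is assumed.

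\subsection{Necessary conditions}
By (\ref{vs}), stability makes $\rho_D(\rho_m)$ either increasing and convex, or decreasing and concave. In the second case $\rho_D$ would become negative at large $\rho_m$. So $\rho_D$ is increasing and convex, and the same holds for $\rho=\rho_m+\rho_D$. As $\rho_m\to0$, therefore, $\rho$ has a limit $\rho_\infty\geq0$, and $d\rho/d\rho_m$ has a finite positive limit.

Suppose that $\epsilon=-1$ and $\rho_\infty=0$. Convexity gives $d\ln\rho/d\ln\rho_m\geq1$, while Eq. (\ref{Fried}) gives $d\ln H/d\ln\rho>1/2$. Then $u>1/2$ at all times, and there is no acceleration. In every other case Eq. (\ref{Fried}) shows that $H$ increases with $\rho_m$, and that both $H$ and $dH/d\rho_m$ have finite positive limits as $\rho_m\to0$. Taking this limit in (\ref{Abel}) and (\ref{GO}), we find $\sigma\neq0$, $H\to H_*>0$ and $\rho_D\to3\alpha H_*^2$. In particular,
\begin{equation}\label{nec1}
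\alpha\geq0,\qquad \alpha\neq1,\qquad \epsilon={\rm sign}(1-\alpha).
\end{equation}

We pass to the dimensionless variables
\begin{equation}
x=\frac{H}{H_*},\qquad y=x^2,\qquad M=\frac{\rho_{m0}(1+z)^3}{9|\beta|H_*^2},\qquad D=\frac{\rho_D}{3H_*^2},
\end{equation}
and write $\eta={\rm sign}\,\beta$. With a prime for $d/dM$ we have $v_s^2=MD''/D'$ and
\begin{eqnarray}
Mx'&=&\sigma(x-1)+\eta M/x,\label{xeq}\\
My'&=&2\sigma(y-x)+2\eta M,\label{yeq}\\
D&=&y+(\alpha-1)x-3|\beta|M=\alpha y-\tfrac32\beta My'.\label{Deq}
\end{eqnarray}
Differentiation yields
\begin{eqnarray}
&&My''+(1-2\sigma)y'=2\eta-2\sigma x',\label{y2}\\
&&My'''+(2-2\sigma)y''=-2\sigma x'',\label{y3}\\
&&D''=y''+(\alpha-1)x''=(\alpha-3\beta)y''-\tfrac32\beta My'''.\label{D2}
\end{eqnarray}
Dividing (\ref{xeq}) by $M$ and letting $M\to0$ gives $(1-\sigma)x'(0)=\eta$. Since $x'(0)>0$, we conclude that
\begin{equation}\label{nec2}
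\beta(1-\sigma)>0,\qquad y'(0)=2x'(0)=\frac{2}{|1-\sigma|}.
\end{equation}

\subsection{Stable histories with $\beta>0$}
Here $\sigma<1$, and $x-1=O(M)$ at small $M$. Integrating (\ref{xeq}) from $M=0$, we obtain
\begin{equation}\label{int1}
x(M)=1+M\int_0^1\frac{\tau^{-\sigma}d\tau}{x(\tau M)},
\end{equation}
which is the member $C=0$ of the family (\ref{sol1}).

This equation has exactly one positive solution on $[0,\infty)$. To see this, call its right side $Tx$. The map $T$ preserves $x\geq1$, and for such functions $|1/x-1/\tilde x|\leq|x-\tilde x|$. Hence
\begin{equation}\label{fact}
|T^nx-T^n\tilde x|(M)\leq\frac{M^n}{(1-\sigma)(2-\sigma)\cdots(n-\sigma)}\,\sup_{[0,M]}|x-\tilde x| ,
\end{equation}
and the iterates $T^n1$ converge to the unique fixed point. On the complex disc $|M|\leq(1-\sigma)/4$ the map $T$ preserves $|x-1|\leq1/2$, and (\ref{fact}) holds with an extra factor $4^n$. So the solution is analytic at $M=0$. Inserting $x=1+\sum b_nM^n$ in (\ref{xeq}) gives
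\begin{equation}\label{bn}
b_1=\frac1{1-\sigma},\qquad b_n=-\frac{n-2\sigma}{2(n-\sigma)}\sum_{j=1}^{n-1}b_jb_{n-j}\quad(n\geq2).
\end{equation}
In particular $b_2<0$ and $b_3>0$.

To control the derivatives of $x$ for all $M$, we recall some facts from Ref. \cite{SSV}. A Stieltjes function has the form $A_0+A_1/M+\int_{(0,\infty)} d\nu(s)/(M+s)$, with $A_0,A_1\geq0$ and $\nu$ a positive measure. These functions form a convex cone which is closed under pointwise limits. For a positive function $F$, the function $F/M$ is Stieltjes if and only if $1/F$ is. Such an $F$ is called a complete Bernstein function, and it satisfies $F'\geq0$, $F''\leq0$ and $F'''\geq0$.

Now if $1/x$ is a Stieltjes function, so is the integral in (\ref{int1}). Then so is $(Tx)/M$, and hence so is $1/(Tx)$. Starting from $x=1$ and passing to the limit, we find that the solution of (\ref{int1}) is a complete Bernstein function. The solution of (\ref{y3}) which is regular at $M=0$ is
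\begin{equation}
y''(M)=-2\sigma\int_0^1\tau^{1-2\sigma}x''(\tau M)\,d\tau .
\end{equation}
Together with $b_2<0<b_3$, this proves that
\begin{equation}\label{signs}
\sigma y''>0,\qquad \sigma y'''<0\qquad\text{for all }M\geq0 .
\end{equation}

Consider first $\sigma<0$, and put $Y=-y''>0$. Stability requires $D'(0)=(\alpha-\frac32\beta)y'(0)\geq0$, so that $\alpha\geq3\beta/2$. By (\ref{D2}), the condition $D''\geq0$ then gives
\begin{equation}
MY'\geq\Big(\frac{2\alpha}{3\beta}-2\Big)Y\geq-Y .
\end{equation}
Hence $Y\geq Y(1)/M$ for $M\geq1$, and $y'\to-\infty$. This contradicts $x'\geq0$, so there is no stable history in this case.

There remains $0<\sigma<1$, that is, $1<\alpha<1+3\beta$ and $\epsilon=-1$. Since $D''(0)=(\alpha-3\beta)y''(0)$, stability requires $\alpha\geq3\beta$. Conversely, let $\alpha\geq3\beta$. Equations (\ref{D2}) and (\ref{signs}) give $D''>0$ for all $M>0$. Also $D(0)=\alpha>0$ and
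\begin{equation}\label{D1}
D'(0)=\frac{2\alpha-3\beta}{1-\sigma}\geq\frac{\alpha}{1-\sigma}>0 .
\end{equation}
Therefore $D>0$, $D'>0$ and $v_s^2>0$ throughout the history. It is also causal. Indeed $y'-My''$ is increasing, $x'-Mx''\geq0$, and $3\beta(1-\sigma)=1-\alpha+3\beta\leq1$, so that
\begin{equation}
D'-MD''=(y'-My'')+(\alpha-1)(x'-Mx'')-3\beta\geq\frac{2}{1-\sigma}-3\beta>0 .
\end{equation}
Thus $0<v_s^2<1$.

For $\sigma<1/2$ we can say more. By (\ref{y2}) the increasing function $y'$ is bounded, so $x'=y'/(2x)\to0$ as $M\to\infty$. Then $My''$ has a limit, which must be zero because $y''$ is integrable. Hence $y'\to2/(1-2\sigma)$, and the history has a matter era. Since $D''\leq y''$ and $D'$ has a finite positive limit, both $v_s^2$ and $w_D=-1+MD'/D$ tend to zero in that era. Using $y'\geq y'(0)$ in (\ref{y2}) gives $My''<2\sigma/(1-\sigma)$, and with (\ref{D1}) we get
\begin{equation}\label{small}
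0<v_s^2<\frac{2\sigma}{\alpha}\qquad\text{for all }z .
\end{equation}

The stable history can be written explicitly in terms of $z$. The function $(x-1)/M$ is a Stieltjes function which is analytic at the origin. It therefore equals $\int d\tilde\nu(s)/(1+sM)$ for a finite positive measure $\tilde\nu$ with compact support in $[0,\infty)$. By the theorem of Markov and Stieltjes \cite{Baker}, such a function has a continued fraction with positive coefficients, possibly terminating, which converges for all $M>0$ and whose successive convergents enclose it. We obtain
\begin{equation}\label{CF}
H(z)=\frac{1}{(\alpha-1)r_c}\left[1+\cfrac{k_1M}{1+\cfrac{k_2M}{1+\cfrac{k_3M}{1+\cdots}}}\right],\qquad M=\frac{(\alpha-1)^2r_c^2\rho_{m0}}{9\beta}(1+z)^3 .
\end{equation}
The $k_n$ are fixed by matching the Taylor coefficients (\ref{bn}), and the first three are
\begin{equation}
k_1=\frac1{1-\sigma},\qquad k_2=\frac1{2-\sigma},\qquad k_3=\frac{3-3\sigma+\sigma^2}{(1-\sigma)(2-\sigma)(3-\sigma)} .
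\end{equation}
For $\sigma\to0$ at fixed $H_*$, Eq. (\ref{int1}) gives $x=\sqrt{1+2M}$, which is the expansion law of the flat $\Lambda$CDM model.

\subsection{Stable histories with $\beta<0$}
Conditions (\ref{nec1}) and (\ref{nec2}) now read $\sigma>1$, $0\leq\alpha<1$ and $\epsilon=+1$. By (\ref{D2}), $D''\geq0$ means that $M^\kappa y''$ is non-decreasing, where $\kappa=2+2\alpha/(3|\beta|)\geq2$. This function vanishes at $M=0$, because $My''$ is bounded there by (\ref{y2}). So stability requires $y''\geq0$.

Substituting $x''=(y''-2x'^2)/(2x)$ in (\ref{y3}), we get
\begin{equation}\label{Eeq}
(Ey'')'=\frac{2\sigma E\,x'^2}{Mx},\qquad E=M^{2-\sigma}\exp\left[\sigma\int_0^M\Big(\frac1x-1\Big)\frac{d\tilde M}{\tilde M}\right].
\end{equation}
Near $M=0$ the right side of the first equation behaves as a positive multiple of $M^{1-\sigma}$. For $\sigma\geq2$ this is not integrable, so $Ey''\to-\infty$ as $M\to0$, and the history is unstable. For $1<\sigma<2$, $M^{2-\sigma}y''$ has a finite limit, which we write as $2\sigma(\sigma-1)B$. Equation (\ref{Eeq}) shows that $y''>0$ for all $M>0$ if $B\geq0$, and that $y''<0$ near the origin if $B<0$. Integrating $x''$ twice gives $x=1+M/(\sigma-1)+BM^\sigma+o(M^\sigma)$, so (\ref{xeq}) is equivalent to
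\begin{equation}\label{int2}
x(M)=1+\frac{M}{\sigma-1}+BM^\sigma+M\int_0^1\tau^{-\sigma}\Big[1-\frac1{x(\tau M)}\Big]d\tau .
\end{equation}

For each $B\geq0$ the right side of (\ref{int2}) preserves the class of functions with $x\geq1$ and $x-1=O(M)$. A difference bounded by $cM$ is reduced after $n$ iterations to at most $cM^{n+1}/[(2-\sigma)\cdots(n+1-\sigma)]$. Hence there is exactly one solution in this class on $[0,\infty)$. It has $x'(0)=1/(\sigma-1)$, and by (\ref{Eeq}) it has $y''>0$. The last form of (\ref{Deq}) then gives $D>0$ and $D'>0$. Since $x''\leq y''/(2x)$, we also have
\begin{equation}
D''=y''-(1-\alpha)x''\geq\Big(1-\frac{1-\alpha}{2x}\Big)y''>0 .
\end{equation}
All these histories are therefore stable.

They are not causal, however. From (\ref{y2}) and $y'\geq2/(\sigma-1)$ we find
\begin{equation}
My''=\Big(2\sigma-1-\frac\sigma x\Big)y'-2\geq\sigma\Big(1-\frac1x\Big)y' .
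\end{equation}
As $M\to\infty$, therefore, $y'\to\infty$ and $My''/y'\to2\sigma-1$. Moreover $D'/y'\to1$, and $Mx''/y'=My''/(2xy')-My'/(4x^3)\to0$ because $My'\leq2\sigma y$. It follows that $v_s^2\to2\sigma-1>1$ and $\Omega_m=3|\beta|M/y\to0$ at early times.

\subsection{The stability criterion}
Every stable history found above tends to de Sitter space, and so is accelerating. The classification is thus complete.

\emph{For $\rho_{m0}>0$ and $\beta\neq0$, an accelerating history is stable if and only if one of the following holds.}
\begin{itemize}
\item[(i)] \emph{$\epsilon=-1$, $\alpha>1$, $3\beta\leq\alpha<1+3\beta$, and $H$ is given by (\ref{CF}). Then $0<v_s^2<1$ at all times, and there is a matter era exactly when $\alpha<1+3\beta/2$.}
\item[(ii)] \emph{$\epsilon=+1$, $\alpha\geq0$, $1+6\beta<\alpha<1+3\beta$, and $H$ is given by (\ref{int2}) with $B\geq0$. Then $v_s^2>1$ at early times, and there is no matter era.}
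\end{itemize}
In both cases $y$ is convex, so $y>My'(0)$. With (\ref{nec2}) this gives, at every redshift,
\begin{equation}\label{bound}
\Omega_m=\frac{3|\beta|M}{y}<\frac{1-\alpha+3\beta}{2}\leq\frac12 .
\end{equation}
The constant $1/2$ cannot be lowered. For $\alpha=3\beta$ and $1<\alpha<2$ the limit (\ref{era}) equals $1-\alpha/2$, which approaches $1/2$ as $\alpha\to1$.

Let us apply the criterion to the values used in the literature. The pairs $(\alpha,\beta)=(0.7,-0.1)$ and $(1.2,0.06)$ are stable without matter \cite{GDS}, but both violate $\alpha<1+3\beta$. They admit no stable accelerating history for any $\rho_{m0}>0$. The central values $(2.1,2.45)$ of the supernova fit \cite{Aguilera} violate $\alpha\geq3\beta$. On the other hand, the pair $(1.2,0.15)$, which was used in Ref. \cite{GDS} to reproduce the present value of $q$, is unstable without matter but belongs to case (i). Its stable history has $\Omega_m<0.125$.

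\section{Concluding remarks}
We have solved the HDE model with GO cutoff on a DGP brane without neglecting the matter. Every accelerating history with a matter era is described by the implicit relation (\ref{sol1}) or by the parametric relation (\ref{sol2}). Both converge at all redshifts, and $w_D$ and $q$ follow from (\ref{qw}). We have also determined all accelerating histories with $\rho_D>0$ and $v_s^2\geq0$. Those with a matter era lie on the ghost-free normal branch, and their parameters fill the triangle $\alpha>1$, $3\beta\leq\alpha<1+3\beta/2$. For each such pair and given $r_c$ and $\rho_{m0}$ there is exactly one of them. It is given by the continued fraction (\ref{CF}), it is causal, and it is realized by the kinetic scalar field (\ref{PX}).

By (\ref{bound}), $\rho_m$ accounts for less than half of the critical density in any stable history. In the matter era the remainder is supplied by the HDE, which then behaves as dust. A stable HDE with a matter era is therefore a unified model of dark matter and DE, in the spirit of the Chaplygin gas \cite{Kam}. Structure formation allows only a very small sound speed in models of this kind \cite{Sandvik}, and Eq. (\ref{small}) shows that $v_s^2$ is uniformly small for small $\sigma$.

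These results have three limitations. First, stability selects the single value $C=0$ of the integration constant, so it is not generic among the solutions of (\ref{Abel}). Second, the sign of $v_s^2$ tests the HDE as a barotropic fluid. It does not constrain realizations with non-adiabatic pressure, such as quintessence, and we have not solved the five-dimensional perturbation equations. Third, the classification is for dust. In a radiation era the argument leading to (\ref{era}) gives $\Omega_r\to1-\alpha+2\beta$, which is below $2/3$ in case (i). The cutoff would thus have to be modified at early times to agree with nucleosynthesis. We have made no fit to observational data.

\end{document}
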